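\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}

\begin{document}

\title[The reflection principle without minimality]
{The Schwarz reflection principle for real-analytic hypersurfaces
without minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32H40, 32V25, 32V40, 34M35}
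\keywords{Reflection principle, CR-map, nonminimal hypersurface,
holomorphic nondegeneracy, Hopf lemma, irregular singular point}

\maketitle

\section{Introduction and results}\label{int}

A function that is holomorphic on one side of a real-analytic arc in
$\C$, and whose boundary values lie on another such arc, continues
across the arc. This paper is about the literal analogue of that fact
in $\C^N$, $N\ge2$. Let $M\subset\C^N$ be a real-analytic hypersurface.
We call a map defined on $M$ {\em one-sided at $p\in M$} if, near $p$,
it is the restriction of a map that is holomorphic on one side $D$ of
$M$ and smooth on $D\cup M$. Throughout, smooth means
$\mathcal C^\infty$. The question is whether a one-sided map $f$ from
$M$ into a real-analytic hypersurface $M'\subset\C^N$ extends
holomorphically to a neighborhood of $p$.

Two obstructions are evident. The hypersurface $M$ may be
{\em holomorphically degenerate}, that is, tangent to a nonzero
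holomorphic vector field, and $f$ may send all of $D$ into $M'$. The
classical extension theorems exclude much more than this. Those of
{\sc Baouendi-Jacobowitz-Treves} \cite{BJT}, {\sc Baouendi-Rothschild}
\cite{BR} and {\sc Diederich-Forn\ae ss} \cite{DF} require essential
finiteness and a nondegeneracy condition on $f$ at $p$.
{\sc Diederich-Pinchuk} \cite{DP} treat all continuous CR-maps when
neither hypersurface contains a complex curve. {\sc Merker} \cite{Me}
treats smooth CR-diffeomorphisms of globally minimal holomorphically
nondegenerate hypersurfaces, and {\sc Meylan-Mir-Zaitsev} \cite{MMZ}
treat maps from minimal sources into real-algebraic targets.

Less is known at a {\em nonminimal} point, where $M$ contains a complex
hypersurface. If both manifolds are real-algebraic, such points are
covered by {\sc Baouendi-Huang-Rothschild} \cite{BHR} and by
\cite{MMZ}. In the real-analytic category there are the reflection
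principle of {\sc Ebenfelt-Huang} \cite{EH} in $\C^2$ and, in higher
dimension, results for special classes of hypersurfaces and maps due to
{\sc Meylan} \cite{Mey}, {\sc Huang-Merker-Meylan} \cite{HMM} and
{\sc Ebenfelt} \cite{E2}. At these points one-sidedness is a real
hypothesis: without it there are nonanalytic smooth CR-maps
({\sc Ebenfelt} \cite{E1}) and even CR-diffeomorphisms
({\sc Kossovskiy-Lamel} \cite{KL}).

Our main result says that, for large classes of targets, the two evident
obstructions are the only ones. It assumes neither minimality nor
algebraicity, and nothing about the Taylor series of $f$.

\begin{Thm}\label{main}
Let $M,M'\subset\C^N$ be connected real-analytic hypersurfaces, with $M$
holomorphically nondegenerate, and let $f\colon M\to M'$ be one-sided at
$p\in M$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $M'$ contains no complex curve through $f(p)$;
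\item[(b)] $M'$ is pseudoconvex, from either side, near $f(p)$;
\item[(c)] $M'$ is not minimal at $f(p)$.
\end{enumerate}
Then $f$ extends holomorphically to a neighborhood of $p$ in $\C^N$, or
else $f$ sends a one-sided neighborhood of $p$ into $M'$.
\end{Thm}

For $N=2$ every $M'$ satisfies (a) or (c), and the theorem overlaps with
\cite{EH}. Case (c) settles the question for maps between nonminimal
hypersurfaces in all dimensions. Cases (a) and (b) give the following.

\begin{Cor}\label{ft}
Let $M\subset\C^N$ be a holomorphically nondegenerate real-analytic
hypersurface and $M'\subset\C^N$ a real-analytic hypersurface of finite
{\sc D'Angelo} type. A smooth CR-map $f\colon M\to M'$ extends
holomorphically near $p\in M$ if and only if it is one-sided at $p$.
\end{Cor}

\begin{Cor}\label{dom}
Let $\Omega,\Omega'$ be domains with smooth real-analytic boundaries in
complex manifolds of the same dimension. Assume that $\partial\Omega$ is
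holomorphically nondegenerate and $\partial\Omega'$ is pseudoconvex.
Then every holomorphic map $f\colon\Omega\to\Omega'$ that is smooth up
to the boundary, with $f(\partial\Omega)\subset\partial\Omega'$, extends
holomorphically to a neighborhood of $\ov\Omega$.
\end{Cor}

For minimal or real-algebraic sources, the extension theorem
\cite[Corollary 1.4]{MMZ} for real-algebraic targets without complex
curves holds in every codimension. One might expect the same of
Corollary~\ref{ft}. It fails already in codimension one.

\begin{Thm}\label{counter}
There are a holomorphically nondegenerate real-analytic hypersurface
$M\subset\C^2$, a real-algebraic hypersurface $M'\subset\C^3$ containing
no complex curve, and a map $f\colon M\to M'$ that is one-sided at a
point $p\in M$ and does not extend holomorphically to any neighborhood
of $p$.
\end{Thm}

If the Jacobian of $f$ is assumed to vanish to finite order, we can
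dispense with (a)--(c) and allow manifolds of any codimension. In
particular, essential finiteness in the theorem of \cite{BJT} can be
replaced by holomorphic nondegeneracy.

\begin{Thm}\label{wedge}
Let $M,M'\subset\C^N$ be connected generic real-analytic submanifolds of
the same dimension, with $M'$ holomorphically nondegenerate. Let
$f\colon M\to M'$ be a smooth CR-map whose Jacobian determinant, in
local coordinates on $M$ and $M'$, does not vanish to infinite order at
$p$. Then $f$ extends holomorphically to a neighborhood of $p$ if and
only if it extends holomorphically to a wedge with edge $M$ at $p$.
\end{Thm}

The proof of Theorem~\ref{wedge} is short. The substance of
Theorem~\ref{main} lies in ruling out vanishing of infinite order, which
we do with the following version of the Hopf lemma.

\begin{Thm}\label{hopf}
Under the assumptions of Theorem~{\rm\ref{main}}, if the Jacobian
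$\det(\partial f/\partial z)$ vanishes to infinite order at $p$, then it
vanishes identically near $p$.
\end{Thm}

Theorem~\ref{hopf} is a special case of Theorem~\ref{hopfplus}, where
(a) and (b) are replaced by one condition that also holds for rigid
hypersurfaces. We do not know whether Theorem~\ref{main} is true for all
$M'$. A counterexample would have to be minimal at $f(p)$, contain a
complex curve through $f(p)$, and be neither pseudoconvex nor rigid.

The proof of Theorem~\ref{hopf} uses no barrier function. Suppose that
$M'$ is minimal and that the Jacobian is flat at $p$ but not zero. Then
the pull-back of a suitable transversal vector field grows faster than
any power near $p$, and it is an infinitesimal automorphism of $M$ up to
a flat relative error. Along a curve through $p$, the infinitesimal
automorphisms of $M$ solve a linear differential system, in general with
an irregular singular point. They all come from $M'$, where they are
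meromorphic. Since $f$ is one-sided, the solutions of the system are
therefore single-valued and of bounded type in two half-discs. This
forces them to grow polynomially along the real axis, which gives a
contradiction.

In \S\ref{ext} we prove an extension criterion. Infinitesimal
automorphisms are studied in \S\ref{inf}, and the growth estimate is
obtained in \S\ref{ode}. Theorem~\ref{hopf} is proved in
\S\ref{proofhopf} and the other results in \S\ref{last}.

\section{Preliminaries and an example}\label{pre}

\subsection{Complexification and wedges}\label{cx}
We refer to \cite{BER} for the facts recalled here. Let $M\subset\C^N$
be a generic real-analytic submanifold through $0$, of real dimension
$m$, with real defining functions $\rho=(\rho_1,\dots,\rho_d)$. We
identify $M$ with the set of points $(z,\bar z)$ in its complexification
$$\cM:=\{(z,\zeta):\rho(z,\zeta)=0\}.$$
Fix holomorphic coordinates $x\in\C^m$ on $\cM$, centered at $0$, in
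which $M=\R^m$. Then $\zeta(x)=\ov{z(\bar x)}$.

The functions $z$ can also be completed to coordinates $(z,\chi)$ on
$\cM$. The fields $L_j:=\partial/\partial\chi_j$ restrict to a basis of
the CR vector fields of $M$. Their conjugates $\bar L_j$ are tangent to
the fibers of $\zeta$. The fields $\partial/\partial z_l$ commute with
the $L_j$, so the derivatives $\partial^\gamma\xi$ of a smooth
CR-function $\xi$ with respect to $z$ are defined and are CR. For a
function $\eta$ annihilated by the $\bar L_j$, the symbol
$\partial^\gamma\eta$ denotes derivatives with respect to $\zeta$. The
Taylor series of a smooth CR-function is a power series in $z$ alone. A
function is {\em flat} at a point if its Taylor series there is zero.

A connected $M$ is holomorphically nondegenerate at one point if and
only if it is so at all points. This happens if and only if the vectors
$L^\alpha\rho_{j,z}$ span $\C^N$ at a generic point. The manifold $M$ is
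minimal at $0$ if and only if the $L_j$, the $\bar L_j$ and their
brackets span $T_0\cM$. A holomorphically nondegenerate hypersurface is
minimal at a generic point.

When we say that a smooth CR-map $f$ extends holomorphically to a wedge
with edge $M$, we mean that the extension is smooth up to the edge.
(Continuity up to the edge implies this in a smaller wedge.) In that
case there are an open convex cone $\Gamma\subset\R^m$ and $\eps>0$ such
that $f$ and $\bar f$, as functions of $x$, extend holomorphically to
$\cW^+$ and $\cW^-$ respectively, smoothly up to $\R^m$, where
$$\cW^\pm:=\{x\in\C^m:|x|<\eps,\ \pm\Im x\in\Gamma\}.$$
This applies in particular to one-sided maps. For $e\in\Gamma$, the map
$t\mapsto te$ sends small upper and lower half-discs centered at
$0\in\C$ into $\cW^+$ and $\cW^-$. A holomorphic function in $\cW^+$
that vanishes on an open piece of $i\Gamma$ is zero.

\subsection{Hypersurfaces}\label{hyp}
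A real-analytic hypersurface $M'$ has, near each point, {\em normal
coordinates} $(y,w)\in\C^{N-1}\times\C$. In these it is defined by
\begin{equation}\label{normal}
\rho'=\Im w-\phi(y,\bar y,\Re w),\qquad
\phi(y,0,s)=\phi(0,\bar y,s)=0 .
\end{equation}
It is nonminimal at $0$ if and only if $\phi(y,\bar y,0)\equiv0$. It
contains no complex curve through a point if and only if it is of finite
{\sc D'Angelo} type there \cite{Le}, and this is an open condition
\cite{DA}.

\subsection{An example}
No fixed finite smoothness is enough in Theorem~\ref{main}, even for a
spherical target.

\begin{Exa}\label{finite}
For $k\ge2$, put $w=t/(1-i\nu t)$ with $t,\nu$ real, so that
$\nu=\Im(-1/w)$ when $t\neq0$. The equation
$\nu e^{2\nu}=|z|^2|w|^{2k-2}$ has a real-analytic solution
$\nu(z,t)\ge0$ near $0$. It defines a Levi-nonflat hypersurface
$M\subset\{\Im w\ge0\}\subset\C^2$. The map
$$f(z,w):=(z\,w^ke^{-i/w},\,w)$$
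is holomorphic on the upper side of $M$, is of class $\mathcal C^j$ up
to $M$ for $2j<k$, and sends $M$ into $\{\Im w'=|z'|^2\}$. It does not
extend to a neighborhood of $0$.
\end{Exa}

\section{A criterion for holomorphic extension}\label{ext}

We begin with a nonlinear edge-of-the-wedge theorem in which the
Jacobian may vanish. The substitution in its proof is the one behind
{\sc Tougeron}'s implicit function theorem \cite{To}.

\begin{Pro}\label{eow}
Let $f\colon\cW^+\to\C^n$ and $g\colon\cW^-\to\C^l$ be holomorphic and
smooth up to $\R^m$. Let $R(x,f,g)$ be a $\C^n$-valued holomorphic map
near $(0,f(0),g(0))$ such that $R(x,f(x),g(x))=0$ for real $x$. If
$\det R_f(x,f(x),g(x))$ is not flat at $0$, then $f$ extends
holomorphically to a neighborhood of $0$ in $\C^m$.
\end{Pro}

\begin{proof}
Let $k$ be the order of vanishing of the determinant. Choose
$e_0\in\Gamma$ at which its homogeneous part of degree $k$ is nonzero.
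Let $P$ and $Q$ be the Taylor polynomials of $f$ and $g$ of degree
$2k+1$. For real $e$ near $e_0$ write
$$f(te)=P(te)+t^{k+1}u(t,e),\qquad g(te)=Q(te)+t^{2k+1}v(t,e).$$
The maps $u(\cdot,e)$ and $v(\cdot,e)$ are holomorphic in an upper and a
lower half-disc respectively. They are continuous up to the real axis
and are $O(|t|)$, uniformly in $e$.

For complex $(t,e)$ near $(0,e_0)$, the determinant of
$A(t,e):=R_f(te,P(te),Q(te))$ is $t^k$ times a unit, so $t^kA^{-1}$ is
holomorphic. Moreover $R(te,P(te),Q(te))$ is divisible by $t^{2k+2}$.
Treating $u,v$ as independent variables, we get from Taylor's formula
$$R\big(te,P(te)+t^{k+1}u,Q(te)+t^{2k+1}v\big)
=t^{k+1}\big(Au+t^kS(t,e,u,v)\big),$$
where $S$ is holomorphic and $S(0,e,u,v)=R_g(0,f(0),g(0))\,v$. By the
implicit function theorem, the equation $u+t^kA^{-1}S=0$ is equivalent
near $(0,e_0,0,0)$ to $u=\Theta(t,e,v)$ with $\Theta$ holomorphic. Thus
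$$u(t,e)=\Theta(t,e,v(t,e))\quad\text{for real }t,$$
and the right-hand side is holomorphic in a lower half-disc.

It follows that $t\mapsto f(te)$ extends to a fixed disc, with a fixed
bound, for all $e$ in a real cube around $e_0$. Hence the homogeneous
parts $f_j$ of the Taylor series of $f$ satisfy $|f_j|\le C^{j+1}$ on
this cube. Bernstein's inequality, applied in each variable, gives the
same estimate on the unit polydisc with a larger $C$. So the Taylor
series converges. Its sum equals $f$ on an open piece of $i\Gamma$, and
therefore in $\cW^+$ near $0$.
\end{proof}

\begin{Cor}\label{crit}
Let $M\subset\C^N$ be a generic real-analytic submanifold and
$f\colon M\to\C^{N'}$ a smooth CR-map that extends holomorphically to a
wedge at $p$. Let $\rho'_j$ be real-analytic functions near $f(p)$ with
$\rho'_j(f,\bar f)=0$ on $M$. If some $N'\times N'$ minor of the matrix
with rows $L^\alpha\big(\rho'_{j,z'}(f,\bar f)\big)$ is not flat at $p$,
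then $f$ extends holomorphically to a neighborhood of $p$.
\end{Cor}

\begin{proof}
Let $(\alpha^i,j_i)$ index the rows of the minor. Since $f$ is CR, the
identities $L^{\alpha^i}\big(\rho'_{j_i}(f,\bar f)\big)=0$ have the form
$R(x,f,g)=0$, where $g$ consists of finitely many derivatives of
$\bar f$. The given minor is $\det R_f$. By Proposition~\ref{eow}, $f$
is holomorphic near $p$ on $\cM$. Being annihilated by the $L_j$, it is
a holomorphic function of $z$.
\end{proof}

\section{Infinitesimal automorphisms}\label{inf}

Throughout this section $M=\{\rho=0\}\subset\C^N$ is a holomorphically
nondegenerate real-analytic hypersurface through $0$. Fix $k\geq1$ and
multi-indices $\alpha^1,\dots,\alpha^N$ of length at most $k$ such that
$$\delta:=\det(L^{\alpha^j}\rho_z)\not\equiv0,$$
and put $\bar\delta:=\det(\bar L^{\alpha^j}\rho_\zeta)$. Given a nowhere
vanishing function $\mu$, we consider the equations
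\begin{equation}\tag{$E_\mu$}
\rho_z\cdot\xi+\mu\,\rho_\zeta\cdot\eta=0,\qquad
L_j\xi=0,\qquad \bar L_j\eta=0
\end{equation}
for $\C^N$-valued $\xi$ and $\eta$. Here $\mu,\xi,\eta$ are either
smooth on an open subset of $M$ or holomorphic on an open subset of
$\cM$. The holomorphic solutions of $(E_1)$ are the complexified
infinitesimal automorphisms of $M$. To a solution we attach the column
vector
$$V=V(\xi,\eta):=(\partial^\gamma\xi,\partial^\gamma\eta)_{|\gamma|\le2k}.$$

\subsection{A complete system}
Let $\K$ be the field of germs at $0$ of meromorphic functions on $\cM$.
Let $\cR$ be the ring of polynomials over $\K$ in $\mu^{-1}$, $\mu$ and
the derivatives of $\mu$. We write $b(\mu)$ for the value of $b\in\cR$
on a given function $\mu$.

Apply the operators $L^{\alpha^j}$ to $(E_\mu)$, solve for $\xi$ and
differentiate. Do the same for $\eta$ after dividing by $\mu$. This
gives the reflection identities
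\begin{equation}\label{refl}
\partial^\gamma\xi=\sum_{|\beta|\le|\gamma|+k}c_{\gamma\beta}(\mu)\,
\partial^\beta\eta,\qquad
\partial^\gamma\eta=\sum_{|\beta|\le|\gamma|+k}c'_{\gamma\beta}(\mu)\,
\partial^\beta\xi .
\end{equation}
Their coefficients belong to $\cR$ and have poles only on
$\{\delta\bar\delta=0\}$.

The next lemma is a linear version of the complete systems of {\sc Han}
\cite{Ha}, obtained by iterating along Segre sets as in \cite{BER}. We
need the precise form of the dependence on $\mu$.

\begin{Lem}\label{system}
There are matrices $A_1,\dots,A_m,B$ with entries in $\cR$, and a
holomorphic function $\Delta\not\equiv0$ near $0\in\cM$ divisible by
$\delta\bar\delta$, such that the following holds near $0$ off
$\{\Delta=0\}$.
\begin{enumerate}
\item[(i)] The matrices have no poles, and every solution of $(E_\mu)$
satisfies
$$\partial V/\partial x_j=A_j(\mu)V,\qquad B(\mu)V=0.$$
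\item[(ii)] The kernel of $B(1)$ has constant dimension $r$. At each
point $x$, the map $(\xi,\eta)\mapsto V(x)$ is an isomorphism from the
space of germs of holomorphic solutions of $(E_1)$ onto this kernel.
\end{enumerate}
\end{Lem}

\begin{proof}
We first show that each derivative of $\xi$ and $\eta$ is an
$\cR$-linear combination of the entries of $V$. For
$\tau=(\tau',\tau'')\in\C^{2N-2}$ put
$$x':=\exp\Big(\sum\tau'_jL_j\Big)x,\qquad
x'':=\exp\Big(\sum\tau''_j\bar L_j\Big)x'.$$
Then $z(x')=z(x)$ and $\zeta(x'')=\zeta(x')$. The identities
\eqref{refl} hold for the Taylor series at $x$ of any solution. Use the
first at $x''$ with $\gamma=0$, and then the second at $x'$. This shows
that each coefficient of $\xi(z(x''))$, as a formal power series in
$\tau$, is an $\cR$-linear combination of the entries of $V(x)$.

Since $M$ is minimal at a generic point, its second Segre set there has
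dimension $N$ (see \cite[Chapter X]{BER}). That is,
$z(x'')-z(x)\in\K[[\tau]]^N$ has a Jacobian matrix of rank $N$. Hence
the substitution $Z\mapsto z(x'')-z(x)$ defines an injective map
$\K[[Z]]\to\K[[\tau]]$. Now $\K[[Z]]$ is the full dual of the space
spanned by its coefficient functionals. The coefficients of the
substituted series belong to that space and have no common kernel, so
they span it. Thus each Taylor coefficient of $\xi$ at $x$ is a finite
$\K$-linear combination of coefficients of $\xi(z(x''))$. This proves
the claim for $\xi$, and the case of $\eta$ is symmetric.

The claim for derivatives of order $2k+1$, together with the chain rule,
defines the matrices $A_j$. For a row $b$ over $\cR$ put
$\nabla_jb:=\partial b/\partial x_j+bA_j$. If a solution satisfies
$bV=0$, it also satisfies $(\nabla_jb)V=0$. Start with the row that
expresses the first equation of $(E_\mu)$ and with the rows of the
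curvature matrices $\nabla_iA_j-\nabla_jA_i$. Apply the $\nabla_j$
repeatedly, until the $\K$-span of the values at $\mu=1$ stops growing.
Let $B$ consist of all the rows obtained. Choose $\Delta$ so that, off
$\{\Delta=0\}$, none of the finitely many coefficients used has a pole
and $B(1)$ has constant rank. Then (i) holds.

By construction, $\ker B(1)$ is invariant under the connection
$d-\sum A_j(1)\,dx_j$, which is flat on it. So each of its vectors lies
on a unique local horizontal section. The chain rule, which is built
into the $A_j$, shows that such a section is $V(\xi,\eta)$ for
holomorphic maps $\xi(z)$ and $\eta(\zeta)$. These solve $(E_1)$, and
(ii) follows.
\end{proof}

\subsection{Meromorphic extension at a minimal point}
The following lemma is akin to the meromorphic extension theorem in
\cite[\S3]{MMZ}. The difference is that the solution is given only near
one point.

\begin{Lem}\label{mero}
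If $M$ is minimal at $0$, then $(E_1)$ has $r$ linearly independent
solutions $(\xi(z),\eta(\zeta))$ with $\xi$ and $\eta$ meromorphic in a
neighborhood of $0$ in $\C^N$.
\end{Lem}

\begin{proof}
Let $U\subset\cM$ be a small ball around $0$ on which the brackets of
the $L_j$ and $\bar L_j$, together with these fields, span the tangent
bundle. Put $\Sigma:=U\cap\{\Delta=0\}$. By Lemma~\ref{system}, the
solutions form a local system of rank $r$ on $U\setminus\Sigma$. No
component of $\Sigma$ is tangent to all the $L_j$ and $\bar L_j$. Hence,
outside an analytic set of codimension at least two in $U$, the
hypersurface $\Sigma$ is smooth and one of these fields is transversal
to it.

Consider such a point and suppose that the transversal field is
$\bar L_j$; the other case is symmetric. Choose a coordinate polydisc
$\Pi$, with coordinates $(s,y)$, in which
$\bar L_j=\partial/\partial s$ and $\Sigma=\{s=0\}$. Continue any local
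solution to the universal cover of $\Pi\setminus\Sigma$. The functions
$\partial^\beta\eta$ do not depend on $s$, so they are single-valued and
holomorphic in $\Pi$. By \eqref{refl}, $\xi$ is then single-valued and
meromorphic in $\Pi$.

The fundamental group of $U\setminus\Sigma$ is generated by conjugates
of small loops around such points. So the monodromy is trivial, and each
solution is meromorphic in $U$ outside a set of codimension two. By
Levi's theorem it is meromorphic in $U$. Finally $\xi$ depends only on
$z$ and $\eta$ only on $\zeta$, because $L_j\xi=\bar L_j\eta=0$.
\end{proof}

\section{Linear systems with solutions of bounded type}\label{ode}

A meromorphic function in a plane domain is {\em of bounded type} if it
is a quotient of two bounded holomorphic functions. In the next
proposition the singular point may well be irregular, as the function
$e^{i/t}$ shows. Statements like the claim in its proof are classical
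for equations with polynomial coefficients, but we include the argument.

\begin{Pro}\label{growth}
Let $A(t)$ be a square matrix that is meromorphic at $0\in\C$. Let
$\Phi$ be a single-valued invertible solution of $\Phi'=A\Phi$ in a
punctured disc around $0$. If the entries of $\Phi$ are of bounded type
in the upper and in the lower half-disc, then for some $C$
$$\|\Phi(t)\|+\|\Phi(t)^{-1}\|\le|t|^{-C}
\quad\text{for all small real }t\ne0.$$
\end{Pro}

\begin{proof}
Put $u=1/t$. By the Birkhoff factorization theorem (see \cite{IY}),
$\Phi=G(u)E(u)$, where $G$ and $G^{-1}$ are meromorphic at $\infty$ and
$E$ is entire and everywhere invertible. The matrix $H:=E'E^{-1}$ is
entire and meromorphic at $\infty$, hence polynomial. So $E$ has finite
order.

For $R$ large, each entry $F$ of $E$ is of bounded type in the two
domains $\{|u|>R,\ \pm\Im u>0\}$. Therefore $\log^+|F|$ has a positive
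harmonic majorant there. The function $u+R^2/u$ maps these domains onto
half-planes, and the Herglotz representation gives
\begin{equation}\label{ind}
\limsup_{\varrho\to\infty}\varrho^{-1}\log|F(\varrho e^{i\theta})|
\le c\,|\sin\theta|,\qquad\theta\notin\pi\mathbb Z .
\end{equation}
By the Phragm\'en-Lindel\"of principle in thin sectors, $F$ is of
exponential type.

We claim that the entries of $E$ are exponential polynomials. Let $p_0$
be a row of the identity matrix, and define polynomial rows by
$p_{n+1}:=p_n'+p_nH$. Then $p_nE$ is the $n$-th derivative of $p_0E$.
Let $l$ be the least integer for which
$$p_l=\sum_{j<l}a_jp_j,\qquad a_j\in\C(u).$$
The rows $p_0E,\dots,p_{l-1}E$ have rank $l$. So $p_0E$ has entries
$F_1,\dots,F_l$ with nonzero Wronskian, and they form a fundamental
system for the operator $\partial^l-\sum a_j\partial^j$. Let $W_j$ be
the Wronskian of $F_1,\dots,F_j$, with $W_0=1$. The usual factorization
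reads
\begin{equation}\label{fact}
\partial^l-\sum_{j<l}a_j\partial^j=(\partial-g_l)\cdots(\partial-g_1),
\qquad g_j:=\frac{W_j'}{W_j}-\frac{W_{j-1}'}{W_{j-1}} .
\end{equation}

Each $W_j$ is of exponential type, so it has $O(R)$ zeros $u_\nu$ in
$\{|u|<4R\}$. By the Poisson-Jensen formula,
$W_j'/W_j-\sum(u-u_\nu)^{-1}$ is bounded on $\{|u|\le2R\}$ independently
of $R$. The mean of $\sum|u-u_\nu|^{-1}$ over the annulus
$R/2\le|u|\le R$ is $O(1)$, and the unit discs around the $u_\nu$ have
total area $O(R)$. Hence there is a sequence of points tending to
$\infty$ along which all the $g_j$ and their first $l$ derivatives are
bounded. By \eqref{fact}, the rational functions $a_j$ are bounded at
$\infty$.

It follows by induction that each $p_n$ is a combination of
$p_0,\dots,p_{l-1}$ with rational coefficients bounded at $\infty$. So
the degrees of the $p_n$ are bounded, and the $p_n$ are linearly
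dependent over $\C$. Thus $p_0E$ satisfies a linear differential
equation with constant coefficients, which proves the claim.

By \eqref{ind}, every exponential $e^{\lambda u}$ that occurs in $E$
satisfies $\Re(\lambda e^{i\theta})\le c|\sin\theta|$, so
$\Re\lambda=0$. Since $\det E$ has no zeros, it is a constant multiple
of a single exponential with imaginary exponent. Hence $E$ and $E^{-1}$
grow at most polynomially on the real axis, and the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{hopf}}\label{proofhopf}

\subsection{The normal derivative}\label{nd}
Let $M=\{\rho=0\}$ and $M'=\{\rho'=0\}$ be real-analytic hypersurfaces
in $\C^N$, with $M$ holomorphically nondegenerate. Let
$f\colon M\to M'$ be one-sided at $p=0$, with $f(0)=0$. We work near $0$
and take $M$, $M'$ and the side $D$ to be connected. Put $J:=\det f_z$,
and let $F$ be the Taylor series of $f$ at $0$.

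We have $\rho'(f,\bar f)=a\rho$ on $D\cup M$ for a smooth real function
$a$. From now on $a$ denotes its restriction to $M$. Differentiation
gives
\begin{equation}\label{conormal}
\rho'_{z'}(f,\bar f)\,f_z=a\,\rho_z\quad\text{on }M.
\end{equation}

\begin{Lem}\label{basic}
Let $q\in M$, and let $\delta$ be as in {\rm\S\ref{inf}}.
\begin{enumerate}
\item[(i)] If $a$ is not flat at $q$, then $J$ is not flat at $q$ and
$f$ extends holomorphically to a neighborhood of $q$.
\item[(ii)] If $J(q)\ne0$, then $a(q)\ne0$. If $a(q)\delta(q)\ne0$, then
$J(q)\ne0$.
\item[(iii)] If $a$ is flat at $0$, then $\rho'(F(z),\bar F(\zeta))=0$
in $\C[[z,\zeta]]$.
\item[(iv)] If $J\equiv0$, then $f(D)\subset M'$.
\end{enumerate}
\end{Lem}

\begin{proof}
Since $f_z$ is CR, \eqref{conormal} gives
$L^\beta\big(\rho'_{z'}(f,\bar f)\big)f_z=L^\beta(a\rho_z)$. By
induction, $a^{|\alpha|+1}L^\alpha\rho_z$ is a linear combination of the
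rows $L^\beta(a\rho_z)$ with smooth coefficients. Taking determinants,
we find an integer $K$ such that
$$a^K\delta=J\sum_ic_im_i .$$
Here the $c_i$ are smooth and the $m_i$ are $N\times N$ minors of the
matrix with rows $L^\beta\big(\rho'_{z'}(f,\bar f)\big)$. The
real-analytic function $\delta$ is nowhere flat. So (i) follows from
Corollary~\ref{crit}, and (ii) from this identity and
\eqref{conormal}.

If $a$ is flat at $0$, then $\det F_z=0$ by \eqref{conormal}. So there
is a formal holomorphic vector field $\xi\ne0$ with $\xi F=0$. The
series $\xi\rho=\rho_z\cdot\xi$ is not divisible by $\rho$, since
otherwise $L^\alpha\rho_z\cdot\xi=0$ on $\cM$ for all $\alpha$. Suppose
that $\rho'(F,\bar F)\neq0$, and write it as $b\rho^n$ with $n\ge1$ and
$b$ not divisible by $\rho$. Applying $\xi$ gives
$nb\,\xi\rho+\rho\,\xi b=0$. This is impossible because $\rho$ is prime,
and (iii) follows.

If $J\equiv0$, the minors of $f_z$ provide a holomorphic vector field
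$\xi\not\equiv0$ in $D$, smooth up to $M$, with $\xi f=0$. It does not
vanish identically on $M$. By the argument just given, $\xi\rho\ne0$ at
some point of $M$. After multiplying $\xi$ by a constant, we may assume
that $\xi+\bar\xi$ points into $D$ there. The map $f$ is constant on the
integral curves of this field, so $\rho'(f,\bar f)$ vanishes on an open
subset of $D$. Being real-analytic in $D$, it vanishes on all of $D$.
\end{proof}

\subsection{Untwisted hypersurfaces}
A {\em formal curve in $M'$} is a series $c(t)\in\C[[t]]^N$ with
$c(0)=0$ and $\rho'(c(t),\ov{c(t)})=0$.

\begin{Def}\label{untw}
The hypersurface $M'$ is {\em untwisted} at $0$ if there is a
holomorphic vector field $X$ near $0$ such that $X\rho'(0)\ne0$ and the
function $(X+\bar X)\rho'$ vanishes along every formal curve in $M'$.
\end{Def}

A rigid hypersurface is untwisted, since one can take for $X$ a
transversal infinitesimal automorphism. The pseudoconvex case of the
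next lemma is a formal counterpart of a result of {\sc Boas-Straube}
\cite{BS}, by which the {\sc D'Angelo} form is closed along complex
submanifolds of the boundary.

\begin{Lem}\label{psc}
If $M'$ contains no complex curve through $0$, or is pseudoconvex near
$0$, then it is untwisted at $0$.
\end{Lem}

\begin{proof}
Take $X=\partial/\partial w$ in the coordinates \eqref{normal}, so that
$(X+\bar X)\rho'=-\phi_s$. In the first case $M'$ is of finite
{\sc D'Angelo} type. Its only formal curve is then the constant one, and
$\phi_s(0)=0$.

Suppose that $M'$ is pseudoconvex, and let $(y(t),w(t))$ be a formal
curve in it. Setting $\bar t=0$ gives $w(t)=0$, and hence
$\phi(y(t),\ov{y(t)},0)=0$. Assume that $\phi_s(y(t),\ov{y(t)},0)\ne0$.
Let $\psi$ be its lowest homogeneous part and $n$ the degree of $\psi$.
By \eqref{normal}, $\psi$ has no harmonic terms, so $n\ge2$ and
$\psi_{t\bar t}\not\equiv0$.

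Replace $y(t)$ by its Taylor polynomial of degree $4n$, and put
$h(t,\bar t,s):=\phi(y(t),\ov{y(t)},s)$. Then $h-s\psi$ lies in the
ideal $s\,(t,\bar t)^{n+1}+(s^2)+(t,\bar t)^{4n}$. The map
$(t,w)\mapsto(y(t),w)$ sends the hypersurface $\{\Im w=h\}\subset\C^2$
into $M'$. So the Levi form of this hypersurface does not change sign.
Up to a fixed sign it equals $h_{t\bar t}+O(|h_t|)$. At $s=\pm|t|^n$
this is
$$\pm|t|^n\psi_{t\bar t}+O(|t|^{2n-1}).$$
The first term is homogeneous of degree $2n-2$, so both signs occur,
which is a contradiction.
\end{proof}

\subsection{The Hopf lemma}
By Lemma~\ref{basic}(i) and Lemma~\ref{psc}, Theorem~\ref{hopf} follows
from the next statement.

\begin{Thm}\label{hopfplus}
In the setting of {\rm\S\ref{nd}}, assume that $M'$ is nonminimal or
untwisted at $0$. If $J\not\equiv0$, then $a$ is not flat at $0$.
\end{Thm}

In both cases we argue by contradiction. We assume that $J\not\equiv0$
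and that $a$ is flat at $0$, so that $\rho'(F,\bar F)=0$ by
Lemma~\ref{basic}(iii). The nonminimal case is a unique continuation
argument of the kind found in \cite{ABR,E1}.

\begin{proof}[Proof when $M'$ is nonminimal at $0$]
In normal coordinates $\phi=s\tilde\phi$, with $\tilde\phi$
real-analytic. Let $g$ be the $w$-component of $f$. Setting $\zeta=0$ in
$\rho'(F(z),\bar F(\zeta))=0$ shows that $g$ is flat at $0$. On $M$ the
function $ge^{-i\beta}$ is real, where
$\beta:=\arctan(\tilde\phi\circ f)$.

Let $e\in\Gamma$. The Cauchy transform of a cut-off of $\beta(te)$ gives
a function $h$, holomorphic in the upper half-plane and continuous up to
$\R$, with $\Im h(t)=\beta(te)$ for small real $t$. By the classical
reflection principle, $g(te)\exp(-h(t))$ is holomorphic near $t=0$.
Since it vanishes there to infinite order, it is zero. As $e$ is
arbitrary, $g\equiv0$. This contradicts $J\not\equiv0$.
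\end{proof}

\begin{proof}[Proof when $M'$ is minimal and untwisted at $0$]
By boundary uniqueness, the set $\{J\ne0\}$ is dense in $M$. Near each
of its points $f$ extends biholomorphically, by Lemma~\ref{basic}(i) and
(ii). So $M'$ is holomorphically nondegenerate, and Lemma~\ref{system}
applies to $M$ and to $M'$ with the same number $r$. The symbols $A_j$,
$B$ and $\Delta$ will refer to $M$.

{\em Step 1: the exact solutions are single-valued and of bounded type.}
Let $(\xi'_i,\eta'_i)$, $1\le i\le r$, be the meromorphic solutions for
$M'$ given by Lemma~\ref{mero}. Choose a holomorphic function
$d\not\equiv0$ near $0$ such that all $d\,\xi'_i$ and $\bar d\,\eta'_i$
are holomorphic. The function $\Theta:=J\cdot(d\circ f)$ is holomorphic
in $D$, smooth up to $M$ and not identically zero. On
$M\cap\{\Theta\ne0\}$ put
$$\xi_i:=f_z^{-1}\,\xi'_i(f),\qquad
\eta_i:=\ov{f_z}^{\,-1}\,\eta'_i(\bar f).$$
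By \eqref{conormal} these are solutions of $(E_1)$ for $M$. Their germs
at each point are real-analytic and linearly independent.

Choose $e\in\Gamma$ such that $\Delta(te)\not\equiv0$ and such that
$\Theta(te)\not\equiv0$ in the upper half-disc. From now on $t$ is so
small that $\Delta(te)\ne0$ for $t\ne0$. The set $T$ of real $t\ne0$
with $\Theta(te)\ne0$ is open and dense in an interval around $0$. For
$t\in T$, the vectors $V_i(t):=V(\xi_i,\eta_i)(te)$ form a basis of
$\ker B(1)(te)$, and they satisfy
\begin{equation}\label{lin}
V_i'=A(t)V_i,\qquad A(t):=\sum_je_jA_j(1)(te).
\end{equation}

Each $\partial^\gamma\xi_i$ is a function holomorphic in $D$ and smooth
up to $M$, divided by a power of $\Theta$. So
$\partial^\gamma\xi_i(te)$ extends from $T$ to a meromorphic function of
bounded type in the upper half-disc. By the second identity in
\eqref{refl}, the same is true of $\partial^\gamma\eta_i(te)$. Thus
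$V_i$ has an extension of bounded type to the upper half-disc. Starting
from $\eta_i$ and using the first identity, we obtain one to the lower
half-disc.

Both extensions solve \eqref{lin}, whose only singular point is $t=0$.
They are therefore holomorphic and continue across both real half-axes.
They agree on $T$, which meets both half-axes. Hence $V_i$ is
single-valued in the punctured disc.

{\em Step 2: the exact solutions grow polynomially.}
Choose a square matrix $P(t)$, meromorphic at $0$ and invertible for
$t\neq0$, whose first $r$ columns span $\ker B(1)(te)$. Split vectors as
$(U_1,U_2)$, where $U_1$ consists of the first $r$ entries. Let
$\tilde A$ be the upper left $r\times r$ block of $P^{-1}(AP-P')$. Then
$$P^{-1}(V_1,\dots,V_r)=\begin{pmatrix}\Phi\\0\end{pmatrix},
\qquad\Phi'=\tilde A\Phi,$$
and $\Phi$ is invertible. By Step 1 and Proposition~\ref{growth},
\begin{equation}\label{mod}
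\|\Phi(t)\|+\|\Phi(t)^{-1}\|\le t^{-C}\quad\text{for small }t>0.
\end{equation}

{\em Step 3: an approximate solution.}
Let $X$ be as in Definition~\ref{untw}, and define a smooth function
near $0$ in $M$ by
$$\mu:=-\frac{X\rho'}{\bar X\rho'}\circ f.$$
For each $c\in\C^N$, the series $F(tc)$ is a formal curve in $M'$. So
$(X+\bar X)\rho'$ vanishes on $(F,\bar F)$, and $\mu-1$ is flat at $0$.
On $M\cap\{J\ne0\}$ put $v:=f_z^{-1}X(f)$. By \eqref{conormal},
\begin{equation}\label{av}
a\,\rho_z\cdot v=(X\rho')\circ f,
\end{equation}
and the right-hand side is bounded away from zero. Equation \eqref{av}
and its conjugate show that $(v,\bar v)$ solves $(E_\mu)$.

For $t>0$ with $J(te)\ne0$, put
$U=(U_1,U_2):=P^{-1}V(v,\bar v)(te)$. We write $O(t^\infty)$ for a
quantity that is $O(t^n)$ for every $n$. The entries of $A_j$ and $B$
belong to $\cR$ and have poles only on $\{\Delta=0\}$. Therefore
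$A_j(\mu)-A_j(1)$ and $B(\mu)-B(1)$ are $O(t^\infty)$ at the point $te$.
We have $B(1)P=(0,B_2)$, where $B_2$ has a meromorphic left inverse. So
Lemma~\ref{system}(i) gives first $|U_2|=O(t^\infty)|U|$ and then, for
small $t$,
$$|U_2|=O(t^\infty)|U_1|,\qquad
|U_1'-\tilde AU_1|=O(t^\infty)|U_1| .$$
(If $r=0$, this already gives $v=0$, contrary to \eqref{av}.) In view of
\eqref{mod}, there is $t_0>0$ such that
\begin{equation}\label{gron}
|(\Phi^{-1}U_1)'|\le|\Phi^{-1}U_1|,\qquad|U_2|\le|U_1|
\end{equation}
whenever $0<t\le t_0$ and $J(te)\ne0$.

{\em Step 4: conclusion.}
We may assume that $J(t_0e)\ne0$. Let $(t_1,t_0]$, with $t_1\ge0$, be
the largest interval on which $J(te)\ne0$. By \eqref{gron} and
Gronwall's lemma, $\Phi^{-1}U_1$ is bounded on it. Then \eqref{mod}
gives $|v(te)|\le C't^{-C'}$, and \eqref{av} gives
$$|a(te)|\ge c\,t^{C'},\qquad t_1<t\le t_0,$$
with $c>0$. If $t_1>0$, then $a\delta\ne0$ at $t_1e$. By
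Lemma~\ref{basic}(ii) we would have $J(t_1e)\ne0$, contrary to the
choice of $t_1$. So $t_1=0$, and $a$ is not flat at $0$. This
contradiction completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{counter} and
\ref{wedge}}\label{last}

\begin{proof}[Proof of Theorem {\rm\ref{main}} and its corollaries]
If $J\equiv0$, then $f(D)\subset M'$ by Lemma~\ref{basic}(iv). Otherwise
$a$ is not flat at $p$, by Lemma~\ref{psc} and Theorem~\ref{hopfplus}.
Then $f$ extends by Lemma~\ref{basic}(i). In Corollary~\ref{ft}, the
inclusion $f(D)\subset M'$ forces $f$ to be constant near $p$. In
Corollary~\ref{dom} it is excluded, because $f(\Omega)\subset\Omega'$.
\end{proof}

The same proof gives the conclusion of Theorem~\ref{main} for every
untwisted target.

\begin{proof}[Proof of Theorem {\rm\ref{wedge}}]
Only the sufficiency needs proof. The Taylor series of $(f,\bar f)$ is a
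formal map $\mathcal F\colon\cM\to\cM'$ with nonzero Jacobian
determinant. Hence composition with $\mathcal F$ is injective on formal
power series. Since $f$ is CR, there is a matrix $(b_{jl})$ of formal
power series such that
$$L_j(h\circ\mathcal F)=\sum_lb_{jl}\,(L'_lh)\circ\mathcal F
\quad\text{for all }h.$$
Its determinant is nonzero, because $d\mathcal F$ is injective over the
field of fractions of $\C[[x]]$. Over this field, each row
$(L'^\alpha\rho'_{j,z'})\circ\mathcal F$ is therefore a combination of
the rows $L^\beta(\rho'_{j,z'}\circ\mathcal F)$. The former rows have
rank $N$, since $M'$ is holomorphically nondegenerate. So the latter
have rank $N$ too, and Corollary~\ref{crit} applies.
\end{proof}

For Theorem~\ref{counter} we map the two halves of a nonminimal
hypersurface into two different spheres. The use of singular linear
differential equations to produce such hypersurfaces is due to
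{\sc Kossovskiy-Shafikov} \cite{KS}; see also \cite{KL}. We choose an
equation with one solution that dominates on a whole closed half-plane.

\begin{proof}[Proof of Theorem {\rm\ref{counter}}]
{\em The map.} Let $\theta:=s\,d/ds$ and consider the equation
\begin{equation}\label{third}
\theta^3y=-is\,y
\end{equation}
in the sector $S:=\{-\pi/4<\arg s<5\pi/4\}$. Put $u:=(-is)^{1/3}$, with
$|\arg u|<\pi/4$, and $\omega:=e^{2\pi i/3}$. In the variable $u$ the
equation has rank one at infinity, with distinct leading eigenvalues. By
\cite[\S12]{Wa} it has solutions $y_0,y_1,y_2$ in $S$ such that
$$y_j=u^{-1}e^{3\omega^ju}(1+o(1)),\qquad
\theta y_j/y_j=O(|u|)\qquad(s\to\infty).$$
For $j=1,2$ we have $\Re\big((\omega^j-1)u\big)\le-c|u|$ in $S$, with
$c>0$. Put $s=-1/w$ and
$$f_j(z,w):=\frac{y_j(s)+z\,y_j'(s)}{y_0(s)+z\,y_0'(s)},\qquad j=1,2.$$
These functions are holomorphic for $|z|<2$ and small $w\ne0$ with
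$-\pi/4<\arg w<5\pi/4$. They are not identically zero, and they are
$O\big(\exp(-c|w|^{-1/3})\big)$. In any smaller sector, all their
derivatives therefore tend to zero as $w\to0$.

{\em Two Hermitian forms.} For solutions $y,\tilde y$ of \eqref{third},
the expression
$$[y,\tilde y]:=\theta^2y\;\ov{\tilde y}-\theta y\;\ov{\theta\tilde y}
+y\;\ov{\theta^2\tilde y}$$
is constant on each real half-axis, as one sees by applying $\theta$.
Each half-axis thus gives a nondegenerate indefinite Hermitian form on
the space of solutions.

For $s$ near $\sigma$, let $K(s,\sigma)$ be the solution in $s$ with
$K=\theta K=0$ and $\theta^2K=1$ at $s=\sigma$. For real $\sigma$ we
have $[y,K(\cdot,\sigma)]=y(\sigma)$. Hence, for $s$ and $\sigma$ near
the positive or the negative half-axis respectively,
\begin{equation}\label{kernel}
K(s,\sigma)=\sum_{j,l=0}^2h^\pm_{jl}\,y_j(s)\,\ov{y_l(\bar\sigma)},
\end{equation}
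where $h^+$ and $h^-$ are nondegenerate indefinite Hermitian matrices.
Put
$$r_\pm(z'_1,z'_2):=\sum_{j,l=0}^2h^\pm_{jl}\,z'_j\bar z'_l,
\qquad z'_0:=1.$$
Each of the sets $\{r_\pm=0\}\subset\C^2$ is projectively equivalent to
an open part of the unit sphere.

{\em The source.} Put $\lambda:=s-\sigma$ and $\tau:=-1/\sigma$. Then
$K=\tau^2\kappa(\lambda,\tau)$, where
$$\big((1-\tau\lambda)\partial_\lambda\big)^3\kappa
=-i\tau^2(1-\tau\lambda)\kappa,\qquad
(\kappa,\kappa_\lambda,\kappa_{\lambda\lambda})|_{\lambda=0}=(0,0,1).$$
So $\kappa$ is holomorphic for $|\lambda|<10$ and $\tau$ near $0$, and
$\kappa(\lambda,0)=\lambda^2/2$. Since $\partial_s=\partial_\lambda$ and
$\partial_\sigma=\tau^2\partial_\tau-\partial_\lambda$, we obtain
\begin{equation}\label{Psi}
(1+z\partial_s)(1+\chi\partial_\sigma)K=\tau^2\,\Psi(z,\chi,\lambda,\tau),
\end{equation}
with $\Psi$ holomorphic and
$\Psi|_{\tau=0}=\lambda^2/2+(z-\chi)\lambda-z\chi$.

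Now let $t,\nu$ be real, and substitute $\chi=\bar z$, $s=-1/t+i\nu$ and
$\sigma=\bar s$. Then $\lambda=2i\nu$, $w=t/(1-i\nu t)$ and
$\tau=\bar w$. By \eqref{kernel}, the left-hand side of \eqref{Psi} is
real. So $t^{-2}\tau^2\Psi$ is a real-valued real-analytic function of
$(z,t,\nu)$. At $t=0$ it equals
$$-2\nu^2-4\nu\Im z-|z|^2 .$$
For $z$ near $i$, this polynomial in $\nu$ has the simple root
$$\nu_0(z):=-\Im z+\sqrt{\big((\Im z)^2-(\Re z)^2\big)/2}.$$
Let $\nu(z,t)$ be the real-analytic solution of $\Psi=0$ with
$\nu(z,0)=\nu_0(z)$. Define, near $p:=(i,0)$,
$$M:=\Big\{\Big(z,\frac{t}{1-i\nu(z,t)t}\Big)\Big\}.$$
This real-analytic hypersurface has an equation of the form
$\Im w=(\Re w)^2\big(\nu_0(z)+O(\Re w)\big)$. Since $\nu_0$ is not
harmonic, $M$ is not Levi-flat. In $\C^2$ this means that $M$ is
holomorphically nondegenerate.

Near $p$, the upper side of $M$ lies in the sector
$-\pi/8<\arg w<9\pi/8$. So $(f_1,f_2)$, extended by zero on $\{w=0\}$,
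is one-sided at $p$. It is flat at $p$ without being zero, so it does
not extend holomorphically. By \eqref{kernel} and \eqref{Psi}, it sends
$M\cap\{\pm t>0\}$ into $\{r_\pm=0\}$. In particular
$r_+(0)=r_-(0)=0$.

{\em The target.} The map $f:=(f_1,f_2,0)$ sends $M$ into
$$M':=\{z'\in\C^3:\Re z'_3=|z'_3|^2+(r_+r_-)^2\},$$
which is a smooth real-algebraic hypersurface near $0$. On an analytic
disc in $M'$ through $0$, the function $\Re z'_3$ attains its minimum.
So $z'_3$ vanishes on the disc, and hence so does $r_+r_-$. The disc
then lies in one of the two spheres and is constant. By \S\ref{hyp}, a
neighborhood of $0$ in $M'$ contains no complex curve. Shrinking $M$ and
$M'$ finishes the proof.
\end{proof}

Replacing $M$ by $M\times\C\subset\C^3$ in this example shows that, in
Corollary~\ref{ft}, it is not enough for $M$ to be Levi-nonflat.

\end{document}
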